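# Superintegrability of the $q$-deformed Calogero's Goldfish Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integrable system may carry more conserved quantities than Liouville's theorem requires, and their number is a basic invariant of the dynamics. We determine this number for the $q$-deformed Calogero's Goldfish system, for every number $N$ of particles, every complex $q$ and arbitrary nonzero particle weights. The maximal number of functionally independent algebraic integrals is always $N+1$, $N+2$, $2N-2$ or $2N-1$, and we find exactly when each value occurs. The additional integrals include an explicit family at the non-integer values $q=1+m/(N-1)$, $m=1,2,\dots$, and sporadic families at $q=2/3,\ 3/4,\ 5/6$. We prove that there are no others.

## 1. Introduction

Exactly solvable many-body models often owe their simplicity to conserved quantities beyond those in involution. Calogero's Goldfish system [1, 2] is a standard example: it has $N$ degrees of freedom and $2N-1$ independent integrals, the largest number possible. Jairuk, Kongkoom and Yoo-Kong [3] deformed it by replacing the exponentials of the momenta with Tsallis' $q$-exponentials [4]. They generated a Hamiltonian hierarchy from a polynomial, and verified involution and the double-zero condition of Lagrangian multiform theory for the first two flows. This leaves open how much of the original symmetry survives the deformation.

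Part of the answer is known. Hamiltonians built by Lagrange interpolation are in involution and separable for arbitrary functions of the momenta [5, 6, 7]. Leyvraz [5] observed that the total momentum is also conserved, which gives $N+1$ integrals for every $q$. He found all $2N-1$ integrals at $q=1$ and integrated the linear case $q=0$. At $q=1/2$, with equal weights, one obtains a Benenti system, which Błaszak and Sergyeyev [8] proved to be maximally superintegrable. Tsiganov [9, 10] constructed additional integrals of Stäckel systems from Abel's theorem on hyperelliptic curves, including systems whose momenta are rescaled by integers. These works construct integrals, but give no upper bound for the $q$-deformed family.

In this work we find the exact number of algebraic integrals for all $N$, all $q$ and all weights (Theorem 1). The construction extends the use of Abel's theorem in [9, 10] to cyclic curves of degree 3, 4 and 6. The main step is the converse. For irrational $q$ it follows from a leading-term argument in the spirit of Ziglin [11]. For rational $q$ we study differential forms on the Zariski closure of a trajectory, an idea that goes back to Ax [12], by means of Deligne's mixed Hodge theory [13].

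The paper is organised as follows. Section 2 recalls the undeformed system. In Section 3 we attach a polynomial to each integral of the deformed system and state the classification. The additional integrals are constructed in Section 4, and all further ones are excluded in Section 5. Section 6 gives a summary, and Appendix A states the facts from Hodge theory that we use.

## 2. Standard Calogero's Goldfish system revisited

In this section we fix the notation and recall the case $q=1$, following [5]. Let $N\ge2$ and $n=N-1$, and put
$$
U(z)=\prod_{j=1}^N(z-X_j)=z^N+\sum_{j=1}^N s_jz^{N-j},\qquad \ell_i(z)=\frac{U(z)}{(z-X_i)U'(X_i)} .
$$
Values $y_1,\dots,y_N$ determine the interpolation polynomial
$$
F(z)=\sum_{i=1}^N y_i\,\ell_i(z)=\sum_{j=1}^N h_jz^{N-j},\qquad F(X_i)=y_i,\qquad h_1=\sum_{i=1}^N\frac{y_i}{U'(X_i)} . \tag{2.1}
$$
The formula for the leading coefficient shows that, for any numbers $b_i$,
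$$
\sum_{i=1}^N\frac{b_i}{U'(X_i)}=0\iff b_i=B(X_i)\ \text{ for a polynomial } B \text{ with } \deg B\le n-1. \tag{2.2}
$$

The standard system has $y_i=\gamma_ie^{P_i}$, with nonzero constants $\gamma_i$, and Hamiltonian $H=h_1$. The $h_j$ are in involution, and $\dot X_i=F(X_i)/U'(X_i)$. Hence $\dot U$ and $-F$ agree at all the points $X_i$. Both have degree less than $N$, so $\dot s_j=-h_j$. The functions
$$
h_1,\dots,h_N,\qquad h_1s_j-h_js_1\quad(j=2,\dots,N) \tag{2.3}
$$
are therefore conserved. They are independent because $(s,h)$ are local coordinates, so the standard system has $2N-1$ integrals.

## 3. The $q$-deformed Calogero's Goldfish integrals

For $q\in\mathbb C\setminus\{1\}$ put
$$
u_i=1+(1-q)P_i,\qquad e_q(P_i)=u_i^{1/(1-q)},
$$
and let $e_1(P)=e^P$. We take $y_i=\gamma_ie_q(P_i)$ in (2.1), with arbitrary $\gamma_i\in\mathbb C\setminus\{0\}$, so that
$$
H=h_1=\sum_{i=1}^N\frac{\gamma_i\,e_q(P_i)}{\prod_{j\ne i}(X_i-X_j)} . \tag{3.1}
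$$
The choice $\gamma_i=1$ is the holomorphic deformation of the Goldfish Hamiltonian. The Hamiltonian of [3] has $|X_i-X_j|$ in the denominator, and on the chamber $X_1>\dots>X_N$ it is the case $\gamma_i=(-1)^{i-1}$. The $q$-exponential printed in [3] differs from the usual one by $P\to-P$, which only reverses time.

We work on a small ball in the complex phase space, on which all branches are fixed. Let
$$
K=\mathbb C\big(X_i,\ P_i,\ e_q(P_i):\ i=1,\dots,N\big),\qquad DI=\{I,H\}.
$$
An **algebraic integral** is a local holomorphic function $I$ that is algebraic over $K$ and satisfies $DI=0$. We write $\nu$ for the maximal number of functionally independent algebraic integrals.

The same number is attained inside $K$. Indeed, $K$ is closed under Poisson brackets. Applying $D$ to the monic minimal polynomial of $I$ shows that its coefficients are integrals, and $dI$ is a linear combination of their differentials.

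### 3.1 Separation of variables

Let $q\neq1$. Fix values of $\log\gamma_i$ and put
$$
c_i=\gamma_i^{\,q-1},\qquad w_i=u_i/c_i=F(X_i)^{1-q}.
$$
The symbol $F^{-q}$ at $X_i$ always means $w_i/F(X_i)$. We use $(X,h)$ as local coordinates, and write $\partial_i=\partial/\partial X_i$ and $d_X=\sum_i dX_i\,\partial_i$ at fixed $h$.

In these coordinates $P_i$ depends only on $X_i$ and $h$. Hence $S=\sum_i\int^{X_i}P_i\,dz$ generates a canonical transformation, as in [5]. The $h_j$ are in involution, and their conjugate variables are
$$
\varphi_j=\sum_{i=1}^N c_i\int^{X_i}z^{N-j}F^{-q}\,dz,\qquad \dot\varphi_j=\delta_{j1}. \tag{3.2}
$$
By the identity recalled in [3, Appendix A], involution gives the double-zero condition for every pair of times of the 1-form $\sum_iP_i\,dX_i-\sum_jh_j\,dt_j$. Since $\partial y_i/\partial P_i=y_i/u_i$, the flow of $H$ is
$$
D=\sum_{i=1}^N\frac{F(X_i)}{c_iw_i\,U'(X_i)}\,\partial_i . \tag{3.3}
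$$

### 3.2 The polynomial of an integral

We have $\{X_i,F(z)\}=(y_i/u_i)\ell_i(z)$. For any function $I$, involution of the $h_j$ therefore gives
$$
B_I(z):=\{I,F(z)\}=\sum_{i=1}^N\frac{F(X_i)}{c_iw_i}\,(\partial_iI)\,\ell_i(z). \tag{3.4}
$$
The coefficient of $z^n$ in $B_I$ is $DI$. Thus $I$ is an integral exactly when $\deg B_I\le n-1$. In that case the coefficients $\{I,h_j\}$ of $B_I$ are again integrals, by the Jacobi identity.

For a polynomial $B$ write $\omega_B=B(z)F(z)^{-q}dz$, and let
$$
W=\{\omega_B:\ \deg B\le n-1\}.
$$
Evaluating (3.4) at $z=X_i$, we find
$$
d_XI=\sum_{i=1}^N c_i\,\omega_{B_I}(X_i). \tag{3.5}
$$
Consequently
$$
\nu=N+r, \tag{3.6}
$$
where $r\le n$ is the generic rank of the polynomials $B_I$ as $I$ runs over the algebraic integrals. The total momentum $\sum_iP_i$ has $B_I=F'$, so $r\ge1$.

### 3.3 The classification

Let $\zeta_k=e^{2\pi\sqrt{-1}/k}$. For $k\in\{2,3,4,6\}$, we call the system **$k$-admissible** if
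$$
q=1-\frac1k\qquad\text{and}\qquad c_i/c_1\in\mathbb Q(\zeta_k)\ \text{ for all } i .
$$
This does not depend on the choice of $\log\gamma_i$. We call the system **resonant** if $q$ is real, $q>1$, $q\notin\mathbb Z$ and $(N-1)q\in\mathbb Z$.

**Theorem 1.** *For all $N\ge2$, $q\in\mathbb C$ and nonzero weights $\gamma_i$, the number $\nu$ for the Hamiltonian (3.1) is as follows.*

| Case | $\nu$ |
|---|---|
| $q\in\{1,0,-1,-2,\dots\}$ | $2N-1$ |
| $2$-admissible | $2N-1$ |
| $k$-admissible, $k\in\{3,4,6\}$, $N\le k$ | $2N-1$ |
| $k$-admissible, $k\in\{3,4,6\}$, $N=k+1$ | $2N-2$ |
| resonant | $N+2$ |
| all other cases | $N+1$ |

The case $q=1$ is Section 2. For $N=2$ the bounds $1\le r\le n$ give $\nu=3$, in agreement with the table. From now on we assume $q\ne1$ and $N\ge3$.

## 4. Constructing the additional integrals

In this section we show that $\nu$ is at least the value in the table. Throughout, $F$ has degree $n$ and simple roots.

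### 4.1 Exact differentials

For a rational function $R(z)$ put
$$
\delta R=R'F+(1-q)RF',\qquad\text{so that}\qquad d\big(RF^{1-q}\big)=(\delta R)\,F^{-q}dz .
$$
Comparing leading terms gives two rules.

* **(R1)** Suppose $R$ has a pole of order $m\ge1$ at a finite point. If the point is not a root of $F$, then $\delta R$ has a pole of order $m+1$ there. If it is a root and $m\ne1-q$, then $\delta R$ has a pole of order exactly $m$.
* **(R2)** If $R=z^\mu+\dots$ at infinity, then $\delta R=\big(\mu+(1-q)n\big)h_1z^{\mu+n-1}+\dots$, where the dots denote lower powers.

**Lemma 2.** *Over any field containing $\mathbb C$ and the coefficients of $F$, the polynomials of degree at most $n-1$ that have the form $\delta R$ make up a space of dimension*
$$
\varepsilon=\begin{cases}n,& q\in\{0,-1,-2,\dots\},\\ 2,&\text{in the resonant case},\\ 1,&\text{otherwise.}\end{cases}
$$
*In the last case the space is spanned by $F'$.*

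*Proof.* If $q$ is a non-positive integer, then $BF^{-q}$ is a polynomial, and $R=F^{q-1}\int BF^{-q}dz$ solves $\delta R=B$ for every $B$.

For the other values of $q$, rule (R1) forces $R$ to be a polynomial. Rule (R2) then forces $\deg R=0$ or $\deg R=m:=n(q-1)$. Constants give the multiples of $F'$.

Suppose that $m$ is a positive integer, and let $R_m$ be the polynomial part at infinity of $(F/h_1)^{m/n}$. Then $R_m(F/h_1)^{1-q}=1+O(z^{-m-1})$. Differentiating and multiplying by $(F/h_1)^q=O(z^{n+m})$ gives $\deg\delta R_m\le n-2$. So the allowed $R$ are exactly the combinations of $1$ and $R_m$.

Finally, $\delta R=0$ means that $R$ is a constant multiple of $F^{q-1}$. If $q\notin\mathbb Z$, then $\delta$ is injective and the dimension is 2. If $q\in\mathbb Z$, then $\delta R_m=0$ and the dimension is 1. ∎

Let $R\in\mathbb C(h)(z)$ be such that $\delta R$ is a polynomial of degree at most $n-1$. By (3.4), the function
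$$
I_R=\sum_{i=1}^N R(X_i)\,u_i \tag{4.1}
$$
has $B_{I_R}=\delta R$, so it is an integral. Therefore $r\ge\varepsilon$ in all cases.

In particular, at a resonant value $q=1+m/n$ the additional integral is $I_{R_m}$. For $m=1$ it reduces, modulo $h$ and the total momentum, to the dilation generator $\sum_iX_iu_i$.

### 4.2 The spectral curve

Let $q=a/d$ be rational, in lowest terms with $d\ge1$. Let $C$ be the smooth projective curve
$$
\rho^d=F(z),
$$
and let $C^\circ$ be its affine part with $\rho\neq0$. Then $\omega_B=B\rho^{-a}dz$. The automorphism $\sigma:\rho\mapsto\zeta_d\rho$ acts on $W$ as multiplication by the primitive $d$-th root of unity $\chi=\zeta_d^{-a}$.

Choose integers with $\alpha d+\beta(d-a)=1$ and put $\rho_i=y_i^\alpha w_i^\beta$. Since $w_i^d=y_i^{d-a}$, we get $y_i=\rho_i^d$ and $w_i=\rho_i^{d-a}$. Hence $K=\mathbb C(X_i,\rho_i)$, and a level set of $h$ is
$$
M_h=\{(p_1,\dots,p_N)\in(C^\circ)^N:\ z(p_i)\ne z(p_j)\text{ for } i\ne j\}.
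$$
This variety is irreducible, and $D$ is a regular vector field on it.

A nonzero $B$ of degree at most $n-1$ is nonzero at some root of $F$. Over that root, $\omega_B$ has order $d(1-q)-1$. At infinity it behaves like $z^{\deg B+1-nq}\,dz/z$. This gives a third rule.

* **(R3)** If a nonzero $\omega_B\in W$ has at most simple poles, then $0<q<1$. For $0<q<1$, the form $\omega_B$ is holomorphic exactly when $\deg B<nq-1$, and it has nonzero residues when $\deg B=nq-1$.

### 4.3 Addition on the Jacobian

Let the system be $k$-admissible, with $k=2$ or $n\le k$. Then $C$ is the curve $\rho^k=F(z)$ and $\chi=\zeta_k$. In this subsection we regard $C$ as a curve over the algebraic closure of $\mathbb C(h)$.

We use the generalised Jacobian [14, Ch. V]. To an effective divisor $\mathfrak m$ on $C$ it associates a connected commutative algebraic group $J_{\mathfrak m}$ and an Abel map $A:C\setminus\mathfrak m\to J_{\mathfrak m}$. Pull-back by $A$ identifies the invariant 1-forms on $J_{\mathfrak m}$ with the 1-forms on $C$ whose poles are bounded by $\mathfrak m$. Automorphisms of $C$ that preserve $\mathfrak m$ act on $J_{\mathfrak m}$ compatibly with this identification.

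For $k=2$ let $\mathfrak m$ be the polar divisor of $z^{n-1}dz/\rho$. For $k>2$ let $\mathfrak m=0$. With $\Phi_k$ the $k$-th cyclotomic polynomial, put
$$
G=J_{\mathfrak m}/\Phi_k(\sigma)J_{\mathfrak m}.
$$
The ring $\mathbb Z[\zeta_k]$ acts on $G$ through $\sigma$. The invariant forms of $G$ correspond to the space $E_G=\ker\Phi_k(\sigma^*)$. Since $k\in\{2,3,4,6\}$, this space is the sum of the eigenspaces for $\zeta_k$ and $\zeta_k^{-1}$.

* For $k=2$, it consists of the forms $B\,dz/\rho$ with $\deg B\le n-1$. Thus $E_G=W$.
* For $k>2$, a holomorphic form with eigenvalue $\zeta_k^{-1}$ is $B\,dz/\rho$, with $B$ a polynomial and $\deg B<n/k-1$. There are none, because $n\le k$. The holomorphic forms with eigenvalue $\zeta_k$ are the $\omega_B$ with $\deg B<n-1-n/k$. Hence $E_G\subset W$, with $\dim E_G=n-1$ if $n<k$ and $\dim E_G=n-2$ if $n=k$.

By admissibility, there are $\kappa_i\in\mathbb Z[\zeta_k]$ equal to $c_i$ up to a common nonzero factor. Define
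$$
\mathcal A(p_1,\dots,p_N)=\sum_{i=1}^N\kappa_i\,A(p_i)\in G. \tag{4.2}
$$
The invariant form corresponding to $\omega\in E_G$ pulls back under $\mathcal A$ to $\sum_i\kappa_i\,\omega(p_i)$. These pull-backs annihilate $D$, by (3.3) and (2.2). For a basis of $E_G$ they are linearly independent at every point with distinct $X_i$.

So $\mathcal A$ is dominant and constant along the flow. Rational functions on $G$, composed with $\mathcal A$, are algebraic integrals, and their forms $\omega_{B_I}$ span $E_G$. For $k>2$ the form $\omega_{F'}$ of the total momentum is not holomorphic, so it adds one more dimension. We conclude that
$$
r\ge n\quad(k=2\ \text{ or }\ n<k),\qquad\qquad r\ge n-1\quad(n=k>2). \tag{4.3}
$$

**Example.** Let $N=3$, $\gamma_i=1$ and $k\in\{3,4\}$, so that $H=\sum_iu_i^k/U'(X_i)$ and the curve $u^k=F(z)$ is elliptic. Let $Q(u)=Q_0u^2+Q_1u+Q_2$ be the polynomial with $Q(u_i)=X_i$.

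The function $z-Q(u)$ has a fixed polar divisor of degree four and vanishes at $p_1,p_2,p_3$. The sum of these three points is conserved, so by Abel's theorem the fourth zero is conserved too. Since $u_1+u_2+u_3$ is conserved, so is the sum of the four roots of $F(Q(u))-u^k$. Up to a factor depending on $H$, this sum is
$$
\frac{1-2HQ_0Q_1}{Q_0^2}\quad\Big(q=\frac23\Big),\qquad\qquad \frac{Q_0Q_1}{1-HQ_0^2}\quad\Big(q=\frac34\Big).
$$
These are the fifth integrals of the two systems.

## 5. Excluding further integrals

We now prove the upper bounds. By Section 3, it is enough to consider integrals in $K$.

### 5.1 Irrational $q$

Let $q\in\mathbb C\setminus\mathbb Q$. Then $u_i$ and $e_q(P_i)$ are algebraically independent, so $K=\mathbb C(h,X,w)$ is purely transcendental in $3N$ generators. Put
$$
K'=\mathbb C(h,X_1,\dots,X_n,w_1,\dots,w_n),
$$
and expand the elements of $K$ as Laurent series in $w_N$ with coefficients in $K'(X_N)$. The derivations $\partial_i$ act term by term, with
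$$
\partial_N\big(g\,w_N^m\big)=\Big(\partial_Ng+m(1-q)\frac{F'(X_N)}{F(X_N)}\,g\Big)w_N^m .
$$

Let $I\ne0$ be an integral with lowest term $gw_N^m$. In (3.3), only the term $i=N$ lowers the power of $w_N$. The coefficient of $w_N^{m-1}$ in $DI=0$ therefore gives
$$
\frac{\partial_Ng}{g}=-m(1-q)\frac{F'(X_N)}{F(X_N)} .
$$
The residues of the left side in $X_N$ are integers. Since $q$ is irrational, $m=0$, and then $g\in K'$. Thus every integral has the form
$$
I=I^{(0)}+R(X_N)\,w_N+\dots,\qquad I^{(0)}\in K',\quad R\in K'(z),
$$
and $I\mapsto I^{(0)}$ is an injective $\mathbb C(h)$-linear homomorphism from the field of integrals to $K'$.

Apply this homomorphism to the coefficients of $B_I$, which are integrals, and call the resulting polynomial $B_I^{(0)}$. By (3.4) we have $c_NB_I(X_N)=F(X_N)\,\partial_NI/w_N$. The constant term in $w_N$ of this identity is
$$
c_NB_I^{(0)}=\delta R .
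$$
By Lemma 2, $B_I^{(0)}$ is proportional to $F'$. By injectivity, so is $B_I$. Hence $r=1$, which proves Theorem 1 for irrational $q$.

### 5.2 Periods on a very general level

From now on $q$ is rational, and we use the notation of Section 4.2. Suppose that a regular form $\tilde B(z)F^{-q}dz$ on $C^\circ$, with $\tilde B$ rational, has zero periods. Then it has a rational primitive. Taking the $\chi$-component of this primitive gives $\tilde B=\delta R$ for some $R\in\mathbb C(z)$. In particular, by Lemma 2, the forms in $W$ with zero cohomology class make up a space of dimension $\varepsilon$.

**Lemma 3.** *Let $0<q<1$ and $n(1-q)>1$. In a small ball of parameters $h$, outside a countable union of proper analytic subsets, no nonzero holomorphic form in $W$ has all its periods on $C^\circ$ algebraic.*

*Proof.* Over the ball, identify the groups $H^1(C^\circ,\mathbb C)$ by using cycles that lie over fixed loops in the $z$-plane. Holomorphic forms inject into cohomology, so the classes of the $\omega_B$ with $\deg B<nq-1$ form a holomorphic subbundle. For a fixed class $\xi\ne0$, the set of $h$ at which $\xi$ lies in this subbundle is analytic. There are only countably many classes with algebraic periods. It therefore suffices to show that no such set is the whole ball.

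Suppose that one is. Then $\xi=[\omega_B]$, where $B\ne0$ depends holomorphically on $h$. Use $h_1$ and the roots $a_1,\dots,a_n$ of $F$ as coordinates. The periods are constant, so differentiating with respect to $a_l$ gives
$$
\frac{\partial B}{\partial a_l}+\frac{qB}{z-a_l}=\delta R \tag{5.1}
$$
for some rational $R$.

By (R1), the only possible finite pole of $R$ is a simple pole at $a_l$. If $R\ne0$, its degree at infinity is therefore some $\mu\ge-1$. Then $\mu+(1-q)n>0$, and (R2) gives $\deg\delta R\ge n-2$. But the left side of (5.1) has degree less than $nq-1<n-2$.

Hence $R=0$, and the residue of (5.1) gives $B(a_l)=0$. This holds for all $n$ roots, so $B=0$, a contradiction. ∎

### 5.3 The closure of a trajectory

Choose integrals $I_1,\dots,I_r\in K$ whose polynomials $B_{I_s}$ are linearly independent. Fix $h$ so that:

* $F$ has degree $n$ and simple roots;
* on a nonempty Zariski open set $M\subset M_h$, the $I_s$ and the coefficients of the $B_{I_s}$ are regular, and the $B_{I_s}$ are independent at every point;
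* the conclusion of Lemma 3 holds, if its hypotheses do.

The first two conditions exclude only a proper algebraic subset of parameters, so such an $h$ exists.

We identify $H^1((C^\circ)^N)$ with $H^1(C^\circ)^N$. A *logarithmic tuple* is a tuple $\eta=(\eta_1,\dots,\eta_N)$ of forms that are regular on $C^\circ$ and have at most simple poles on $C$. We regard it as the form $\sum_i\eta_i(p_i)$, so that $\eta(D)$ is a regular function on $M$.

Consider the rational subspaces $\Lambda\subset H^1(C^\circ,\mathbb Q)^N$ whose complexification contains the class of a logarithmic tuple with $\eta(D)\not\equiv0$. For each of them select one such tuple $\eta_\Lambda$. There are countably many, so we can choose a point $x\in M$ at which all the functions $\eta_\Lambda(D)$ are nonzero.

Let $V$ be the Zariski closure in $M$ of the germ of the trajectory through $x$, and let $V^\circ$ be its smooth locus. The ideal of the germ is prime and stable under $D$. Hence $V$ is irreducible and $D$ is tangent to $V^\circ$. Put
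$$
\Lambda=\ker\big(H^1(C^\circ,\mathbb Q)^N\to H^1(V^\circ,\mathbb Q)\big).
$$
By (H1) of Appendix A, $\Lambda$ is a mixed Hodge substructure. We describe it in two steps.

**Step 1: the integrals give elements of $\Lambda_{\mathbb C}$.** The $I_s$ and the coefficients of the $B_{I_s}$ are constant on the trajectory, and hence on $V$. Let $\omega_s\in W$ be the form $\omega_{B_{I_s}}$ with its coefficients evaluated at $x$. By (3.5), the form $\sum_ic_i\omega_s(p_i)$ vanishes on $V^\circ$. So the $\omega_s$ are $r$ linearly independent elements of $W$, and
$$
\big(c_1[\omega_s],\dots,c_N[\omega_s]\big)\in\Lambda_{\mathbb C}. \tag{5.2}
$$

**Step 2: the logarithmic tuples in $\Lambda_{\mathbb C}$ come from $W$.** Let $\eta$ be a logarithmic tuple whose class lies in $\Lambda_{\mathbb C}$. By (H2), it vanishes on $V^\circ$ as a differential form. Thus $\eta(D)$ vanishes on $V$, and in particular at $x$. By the choice of $x$, every such tuple must satisfy $\eta(D)\equiv0$ on $M$.

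Write $\eta_i=c_ig_iF^{-q}dz$, with $g_i$ a function on $C^\circ$. By (3.3),
$$
\sum_{i=1}^N\frac{g_i(p_i)}{U'(X_i)}\equiv0 .
$$
Fix generic points $p_j$ for $j\ne i$ and vary $p_i$. By (2.2), $g_i$ is the polynomial in $z$ of degree at most $n-1$ that takes the value $g_j(p_j)$ at $X_j$ for each $j\ne i$. As the $p_j$ are generic, all the $g_i$ are the same polynomial. Therefore
$$
\mathrm{Fil}^1\Lambda_{\mathbb C}=\{(c_1\omega,\dots,c_N\omega):\ \omega\in E\}, \tag{5.3}
$$
where $E\subset W$ is a space of forms with at most simple poles.

### 5.4 The arithmetic restriction

If $\Lambda=0$, then (5.2) shows that all the $\omega_s$ are exact, so $r\le\varepsilon$.

Suppose now that $\Lambda\ne0$. By (H3) we have $E\ne0$, so (R3) gives $0<q<1$. We regard $E$ as a subspace of $H^1(C^\circ,\mathbb C)$.

Let $\pi_i:\Lambda\to H^1(C^\circ,\mathbb Q)$ be the projections. By (5.3), the kernel of $\pi_1$ has $\mathrm{Fil}^1=0$, so it is zero by (H3). Thus $\Lambda$ is isomorphic to $\Lambda_1=\pi_1\Lambda$, and
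$$
\Lambda_{1,\mathbb C}=E+\overline E .
$$

The maps $\pi_i\pi_1^{-1}$ and $\sigma^*$ are defined over $\mathbb Q$. They act on $E$ as the scalars $c_i/c_1$ and $\chi$, and hence on $\overline E$ as the conjugate scalars. In particular they preserve $\Lambda_1$.

It follows that every element $\lambda$ of the ring
$$
L=\mathbb Q[\chi,\ c_2/c_1,\dots,c_N/c_1]\subset\mathbb C
$$
is an eigenvalue of a rational matrix whose only eigenvalues are $\lambda$ and $\bar\lambda$. So $L$ is a number field, and all Galois conjugates of $\lambda$ lie in $\{\lambda,\bar\lambda\}$. Taking $\lambda$ to be a primitive element, we see that $L$ is either $\mathbb Q$ or an imaginary quadratic field.

**Case $L=\mathbb Q$.** Then $\chi=\pm1$. Since $0<q<1$, we get $q=1/2$, and the system is 2-admissible.

**Case $L$ imaginary quadratic.** Choose a non-real $\lambda\in L$. Then $E$ and $\overline E$ are the eigenspaces of a rational operator on $\Lambda_1$ for the distinct eigenvalues $\lambda$ and $\bar\lambda$. This has two consequences.

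First, $E\cap\overline E=0$, so by (H3) the structure $\Lambda$ is pure of weight one. Hence no class in $\Lambda_{1,\mathbb C}$ has residues, and the forms in $E$ are holomorphic. By (R3), $nq>1$.

Second, $E$ has a basis in $\Lambda_1\otimes L$. So it contains a nonzero holomorphic form whose periods are all algebraic. By Lemma 3 and the choice of $h$, we must have $n(1-q)\le1$.

The two inequalities give $1/2<q<1$. Since $\chi$ has degree at most two over $\mathbb Q$, the denominator of $q$ is 3, 4 or 6. Therefore
$$
q=1-\frac1k,\qquad k\in\{3,4,6\},\qquad n\le k,\qquad L=\mathbb Q(\zeta_k),
$$
and the system is $k$-admissible with $N\le k+1$.

If $n=k$, then by (R3) the form $z^{n-2}F^{-q}dz\in W$ has nonzero residues. By (5.2) and purity, the $\omega_s$ have none. They span a proper subspace of $W$, so $r\le n-1$.

We have shown that $r\le\varepsilon$ unless the system is 2-admissible, or $k$-admissible with $k>2$ and $N\le k+1$. In these exceptional cases $r\le n$, and $r\le n-1$ when $k>2$ and $N=k+1$. These bounds match the lower bounds $r\ge\varepsilon$ and (4.3). By (3.6), Theorem 1 is proved. ∎

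## 6. Concluding summary

We have determined the number of independent algebraic integrals of the $q$-deformed Calogero's Goldfish system for all values of its parameters. For each $N\ge3$, and all $q$ outside a discrete set, the deformation destroys exactly $N-2$ of the $2N-1$ independent integrals of the standard system. Two special cases of Theorem 1 are worth recording, both for $N\ge3$.

For equal weights, the system is maximally superintegrable exactly when one of the following holds:

* $q\in\{1,\frac12,0,-1,-2,\dots\}$;
* $N=3$ and $q\in\{\frac32,\frac52,\frac72,\dots\}$;
* $(N,q)$ is one of the seven pairs $(3,\frac23)$, $(3,\frac34)$, $(4,\frac34)$, $(3,\frac56)$, $(4,\frac56)$, $(5,\frac56)$, $(6,\frac56)$.

For the Hamiltonian of [3], we have $\gamma_i=(-1)^{i-1}$. At $q=1-1/k$ the ratio $c_2/c_1$ is then a $k$-th root of $-1$, which lies in $\mathbb Q(\zeta_k)$ for $k=3$ but not for $k=2,4,6$. That system is therefore maximally superintegrable exactly when $q\in\{1,0,-1,\dots\}$, or $N=3$ and $q\in\{\frac23,\frac32,\frac52,\dots\}$. So the absolute values in [3], which are harmless at $q=1$, change the number of integrals at $q=\frac12$ and, for small $N$, at $q=\frac34$ and $\frac56$.

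The theorem concerns integrals that are algebraic in $X_i$, $P_i$ and $e_q(P_i)$. Locally, the functions $\varphi_2,\dots,\varphi_N$ of (3.2) always complete $h$ to a set of $2N-1$ analytic integrals. We have not determined when they yield single-valued transcendental integrals.

## Appendix A. Mixed Hodge structure on the first cohomology

We state the results of Deligne [13, §§2.3 and 3.2] that are used in Section 5. Let $Y$ be a smooth complex algebraic variety, and let $\mathrm{Fil}$ denote the Hodge filtration.

**(H1)** The group $H^1(Y,\mathbb Q)$ carries a functorial mixed Hodge structure, whose only types are $(1,0)$, $(0,1)$ and $(1,1)$. Kernels and images of morphisms of mixed Hodge structures are mixed Hodge substructures.

**(H2)** The space $\mathrm{Fil}^1H^1(Y,\mathbb C)$ consists of the classes of 1-forms with at most logarithmic poles on a smooth compactification with normal crossings boundary. Such forms are closed, they inject into cohomology, and their pull-backs under morphisms of smooth varieties are again logarithmic. For the curve $C^\circ$ they are the forms with at most simple poles at the removed points. The weight-one part of $H^1(C^\circ)$ is $H^1(C)$, which consists of the classes with zero residues.

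**(H3)** Let $\Lambda$ be a substructure with $h^{1,0}=h^{0,1}=\alpha$ and $h^{1,1}=\beta$. Then $\dim\Lambda=2\alpha+\beta$ and $\dim\mathrm{Fil}^1\Lambda_{\mathbb C}=\alpha+\beta$. Moreover
$$
\Lambda_{\mathbb C}=\mathrm{Fil}^1\Lambda_{\mathbb C}+\overline{\mathrm{Fil}^1\Lambda_{\mathbb C}},
$$
because $\mathrm{Fil}^1$ maps onto the weight-two quotient, and the weight-one part is the sum of its $(1,0)$ and $(0,1)$ components. Hence $\mathrm{Fil}^1\Lambda_{\mathbb C}=0$ implies $\Lambda=0$. The sum is direct exactly when $\beta=0$, that is, when $\Lambda$ is pure of weight one.
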